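\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal Detection of Weak Force using Resting and Flowing Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a Bose-Einstein condensate (BEC) can improve the detection of a weak force on the end mirror of a resonantly driven broadband cavity with lossy readout. For condensates slower than the Landau velocity we find, for every waveform, the exact optimum of the signal to noise ratio (SNR) over the two-body interaction, the pump power, the linear feedback and the measurement. No stable condensate of this kind improves the resolution of an impulse. We then show that faster condensates overcome these limits by an unbounded factor. A set of $J$ flowing clouds, with velocities given by a Gaussian quadrature rule, suppresses the added quantum noise over any finite band by a factor $\exp[-(4+o(1))J\ln J]$, and we prove that this rate is optimal.
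\end{abstract}

\maketitle

\section{Introduction}

Light that monitors a mirror also pushes it. For a mirror of mass $M$ and frequency $\omega_m$, the balance of shot noise and back-action gives the standard quantum limit (SQL) on the force noise, $S_{SQL}=\hbar M|\omega_m^2-\omega^2|$ away from resonance. Squeezed light and variational readout lower this noise \cite{kimble}. With detection efficiency $\eta$ and squeezing parameter $r$, however, they stop at $\xi S_{SQL}$, where $\xi=e^{-r}\sqrt{(1-\eta)/\eta}$ \cite{kimble,danilishin}. The corresponding limits on the detection of an impulse by a single oscillator were studied in Refs.~\cite{clerk,lee}. Below all of these lies the thermal force noise, which no strategy can remove \cite{roda}.

Mahajan, Kumar, Bhattacherjee and ManMohan \cite{source} proposed to place a BEC in the cavity and to add a stochastic cooling loop \cite{vitali}. They found numerically that a stronger two-body interaction raises the off-resonant SNR, but did not determine how large the gain can be. Linear feedback by itself cannot improve a stationary force measurement \cite{vitali,harris,khalili}. A second oscillator of positive mass cancels the back-action near one frequency \cite{briant,caniard}, as does a Kerr medium \cite{bondurant}. Optical springs can give a flatter noise minimum \cite{inertia}. An ideal matched oscillator of negative mass cancels the back-action at all frequencies \cite{hammerer,tsang}. This idea has been demonstrated with spins \cite{moller} and proposed for cold ensembles \cite{bariani} and for condensates with a negative effective mass \cite{zhang}; Ref.~\cite{review} reviews the atomic schemes. When the negative mass is produced by modulating a position coupling, an unwanted sideband appears. It restricts the bandwidth \cite{jacobs} unless it is removed by additional means \cite{zeuthen}.

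In this paper we solve the optimization problem raised by Ref.~\cite{source}, and then show how to pass its solution. We first prove a sum rule that fixes the best SNR for every waveform, over all condensates slower than the Landau velocity. It also gives the optimum for the positive-mass cancellation of Refs.~\cite{briant,caniard} when the force acts on one oscillator, and it extends the impulse limit of Ref.~\cite{clerk} to all stable hybrid systems of this kind. It is similar in spirit to the Bode-Fano limits on dark matter receivers \cite{chaudhuri}. We then show that the Landau velocity is the exact threshold for exceeding these bounds. Finally, we construct a broadband cancellation scheme that uses only uniformly moving atoms of ordinary mass and one unmodulated pump. Such atoms cannot imitate the ideal negative mass exactly. We determine the best possible rate of approximation and attain it.

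\section{The Basic Model}

We consider a Fabry-Perot cavity with one movable mirror, of position $x$, on which the force $f(t)$ acts. The cavity contains atoms of mass $m$ at positions $x_i$. In the dispersive regime,
\begin{equation}
H=H_{m}+H_{at}+H_{cav}-\hbar G a^\dagger a\,\frac{x}{x_0}+(\hbar U_0a^\dagger a+V_{cl})\sum_i\cos^2 kx_i-f(t)x .
\end{equation}
Here $H_m$, $H_{at}$ and $H_{cav}$ describe the mirror, the interacting gas and the pumped cavity mode, and $x_0=\sqrt{\hbar/2M\omega_m}$. The mirror-photon coupling is $G$, the light shift per photon is $U_0$, and $V_{cl}$ is a classical lattice.

We linearize about a real cavity amplitude $\beta$ at zero effective detuning. We take $V_{cl}=-\hbar U_0\beta^2$, so that the atoms feel no static lattice. In terms of the fluctuations $X=a+a^\dagger$ and $Y=i(a^\dagger-a)$, the interaction is $-\hbar X\Lambda$, where
\begin{equation}
\Lambda=G\beta\frac{x}{x_0}-\frac{U_0\beta}{2}\rho,\qquad \rho=\sum_i\cos qx_i,\qquad q=2k .
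\end{equation}
The quantum Langevin equations are
\begin{gather}
\dot X=-\frac{\gamma_c}{2}X+\sqrt{\gamma_c}X_{in},\qquad
\dot Y=-\frac{\gamma_c}{2}Y+2\Lambda+\sqrt{\gamma_c}Y_{in},\\
M(\ddot x+\gamma_m\dot x+\omega_m^2x)=\hbar G\beta X/x_0+f+W .
\end{gather}
All spectra are symmetrized and double-sided, and a vacuum quadrature has spectrum $1$. The thermal force $W$ has the spectrum
\begin{equation}
S_T=\hbar M\gamma_m\omega\coth(\hbar\omega/2k_BT)\ \ge\ S_0\equiv2M\gamma_mk_BT .
\end{equation}
We treat $\rho$ in linear response, with susceptibility $\chi_\rho$ and Gaussian fluctuations.

As in Ref.~\cite{source}, we take the limit of large cavity bandwidth $\gamma_c$. The outputs $X_{out}=\sqrt{\gamma_c}X-X_{in}$ and $Y_{out}=\sqrt{\gamma_c}Y-Y_{in}$ are then
\begin{equation}\label{io}
X_{out}=X_{in},\qquad Y_{out}=Y_{in}+hX_{in}+n_c+\sqrt{\frac{2\Gamma}{\hbar M}}\,\chi\,(f+W),
\end{equation}
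where
\begin{equation}
h=\Gamma\chi+h_c,\qquad \chi=\frac{1}{D-i\gamma_m\omega},\qquad
\Gamma=\frac{16G^2\beta^2\omega_m}{\gamma_c},\qquad h_c=\frac{2\hbar U_0^2\beta^2}{\gamma_c}\chi_\rho .
\end{equation}
We write $z=\omega^2$, $z_m=\omega_m^2$ and $D=z_m-z$. The term $n_c$ comes from the free fluctuations of $\rho$. Its commutator requires its spectrum to obey $S_c\ge2|\im h_c|$.

Consider a uniform condensate of $N$ atoms moving along the axis with speed $v$. Its Bogoliubov frequency is $\omega_B=\sqrt{\omega_r(\omega_r+2U)}$, where $\omega_r=\hbar q^2/2m$ and $\hbar U$ is the mean-field interaction energy. Bogoliubov theory \cite{pitaevskii} gives
$\rho=\frac12\sqrt{N\omega_r/\omega_B}\,\sum_\pm(b_{\pm q}+b_{\pm q}^\dagger)$. In the laboratory the two modes have frequencies $\omega_\pm=\omega_B\pm u$, where $u=qv$. Hence
\begin{equation}\label{flow}
h_c=\frac{\Gamma_c}{2\omega_B}\left[\frac{\omega_+}{\omega_+^2-z}+\frac{\omega_-}{\omega_-^2-z}\right],
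\qquad \frac{\Gamma_c}{\Gamma}=\frac{NU_0^2\omega_r}{8G^2\omega_m}.
\end{equation}
The pump power sets $\Gamma$, and the atom number sets $\Gamma_c/\Gamma$. The responses of spatially separate clouds add. An undamped mode is understood as the limit of a weakly damped one, and has $S_c=0$ away from its resonance.

The Landau velocity of the probed mode is $\omega_B/q$. Below it, both terms in Eq.~(\ref{flow}) have positive weight. More generally, we call a response \emph{positive} if
\begin{equation}\label{pos}
h_c(z)=\int\frac{\nu(d\lambda)}{\lambda-z}
\end{equation}
for a finite positive measure $\nu$ on the real line, with physical values taken at $z=\omega^2+i0$ for $\omega>0$. We call it \emph{stable} if, in addition, $\nu$ is supported in $[0,\infty)$. By the Kubo formula and the $f$-sum rule, every gas in thermal equilibrium has a stable response, whatever its trap, interaction or damping.

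A condensate in a double well, probed through its population difference, has a single pole at $z_c=\Omega_t(\Omega_t+2U)$, where $\Omega_t$ is the tunnel splitting \cite{pitaevskii}. For sufficiently attractive interaction $z_c<0$. The response is then positive but unstable, and feedback is needed to hold the operating point. The linearized model of Ref.~\cite{source}, with its repulsive interaction, is the case of one stable pole.

\section{Feedback and Optimal Readout}

Let $0<\eta<1$ and $\varepsilon=(1-\eta)/\eta$. Up to normalization, the detected quadratures are $X_d=X_{out}+\sqrt\varepsilon X_v$ and $Y_d=Y_{out}+\sqrt\varepsilon Y_v$, where $X_v$ and $Y_v$ are vacuum noises. The input may be any stationary Gaussian light whose spectral matrix has no eigenvalue below $s=e^{-2r}$. This includes squeezing at any frequency-dependent angle.

We first recall why feedback drops out \cite{harris,khalili}. The photocurrents have the form $I=CZ+I_0$, where $Z=(X_d,Y_d)$, $C(\omega)$ is a filter and $I_0$ is independent noise. Linear feedback on the mirror, the atoms or the pump gives $Z=Z_0+C'I$, where $Z_0$ is given by Eq.~(\ref{io}). Thus, in a stable loop, $I=(1-CC')^{-1}(CZ_0+I_0)$. This is an invertible filtering of the record without feedback, so the SNR is unchanged. Stochastic cooling is a special case.

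It remains to optimize the combination $Y_d+c(\omega)X_d$. Apart from the thermal force, its noise is at least
\begin{equation}
s(1+|h+c|^2)+\varepsilon(1+|c|^2)+S_c\ \ge\ \alpha+\sigma|h|^2+S_c,\qquad
\alpha=s+\varepsilon,\quad \sigma=\frac{s\varepsilon}{s+\varepsilon},
\end{equation}
with the minimum at $c=-sh/(s+\varepsilon)$. The force noise is therefore at least $S=S_T+S_{add}$, where
\begin{equation}\label{Sadd}
S_{add}=\frac{\hbar M}{2\Gamma|\chi|^2}\left(\alpha+\sigma|h|^2+S_c\right).
\end{equation}
With a matched filter, the squared SNR is at most
\begin{equation}\label{snr}
\mathcal R^2=\frac1\pi\int_0^\infty\frac{|f(\omega)|^2}{S(\omega)}\,d\omega .
\end{equation}
We assume that $f(\omega)=\int f(t)e^{i\omega t}dt$ is continuous. For a displaced Gaussian state, a linear observable attains the quantum Fisher information \cite{pinel}. Other measurements of the detected light therefore give no more information about the amplitude of $f$. The smallest resolvable impulse $\Delta p$ is given by $\Delta p^{-2}=\pi^{-1}\int_0^\infty d\omega/S$.

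For real $h$, Eq.~(\ref{Sadd}) is attained by squeezing $Y_{in}+(h+c)X_{in}$ and measuring $Y_d+cX_d$. In all our constructions $h$ becomes a real rational function of $\omega^2$ as $\gamma_m\to0$. Any quadrature rotation whose tangent is such a function is produced by finitely many lossless filter cavities \cite{kimble,purdue}. We use the filters designed for $\gamma_m=0$. Mirror damping then enters $h$ through a correction bounded by
\begin{equation}\label{damp}
\Gamma|\chi-D^{-1}|\le\Gamma\gamma_m\omega/D^2 .
\end{equation}

A single unstable atomic mode can be stabilized at an arbitrarily small cost in efficiency. One diverts a small fraction of the light to a phase detector and feeds back on the pump amplitude. The poles $z_m$ and $z_c$ of $h$ are distinct and have nonzero weights. The system is therefore controllable and observable, and a stabilizing linear controller exists.

We set
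\begin{equation}
\xi=\sqrt{\alpha\sigma}=e^{-r}\sqrt{(1-\eta)/\eta},\qquad b=\sqrt{\alpha/\sigma}.
\end{equation}
Without atoms, Eq.~(\ref{Sadd}) gives the known floor $S_{add}\ge\xi S_{SQL}$. Everything below also holds for the plain phase readout with coherent light used in Ref.~\cite{source}, for which $\alpha=1/\eta$, $\sigma=1$ and $\xi=\eta^{-1/2}$.

\section{Signal to Noise Ratio below the Landau Velocity}

In this section $h_c$ is any positive response. If the condensate is damped we assume $\xi\le2$, which for optimal readout holds whenever $\eta\ge1/5$. For undamped condensates no such assumption is needed.

Mirror damping can only increase $S_{add}$. Indeed, $|\chi|^{-2}\ge D^2$, and
\begin{equation}
|h/\chi|^2=|\Gamma+Dh_c|^2+\gamma_m^2\omega^2|h_c|^2+2\Gamma\gamma_m\omega\im h_c\ \ge\ |\Gamma+Dh_c|^2 .
\end{equation}
For lower bounds on $S_{add}$ we may thus put $h=\Gamma/D+h_c$. We introduce the auxiliary function
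\begin{equation}\label{F}
F(z)=\left[z_m-z+\frac{\Gamma}{h_c(z)+ib}\right]^{-1}.
\end{equation}
Functions of this form are familiar from the spectral averaging of rank-one perturbations \cite{simon}. For $\im z>0$, the last term in the bracket has negative imaginary part and modulus at most $\Gamma/b$. Hence $F$ is analytic there, $\im F>0$, and $-iyF(iy)\to1$ as $y\to\infty$. By the Herglotz representation theorem \cite{akhiezer},
\begin{equation}\label{rep}
F(z)=\int\frac{\mu(d\lambda)}{\lambda-z},
\end{equation}
where $\mu$ is a probability measure whose absolutely continuous part has density $\im F(\lambda+i0)/\pi$.

On the positive real axis let $y=\im h=\im h_c\ge0$. Equation~(\ref{F}) gives
\begin{equation}
\im F=\frac{\Gamma\,(y+b)}{D^2|h+ib|^2}.
\end{equation}
Using $\alpha=\xi b$ and $\sigma=\xi/b$, we have the identity
\begin{equation}
(y+b)(\alpha+\sigma|h|^2+2y)-\xi|h+ib|^2=y\left[\sigma|h|^2+2y+(2-\xi)b\right].
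\end{equation}
The right side is nonnegative if $\xi\le2$ or $y=0$. Since $S_c\ge2y$, it follows that $1/S_{add}\le2\im F/(\xi\hbar M)$ almost everywhere. Changing variables to $\lambda=\omega^2$, we obtain
\begin{equation}\label{sum}
\int_0^\infty\frac{\omega\,d\omega}{S_{add}(\omega)}\le\frac{\pi}{\xi\hbar M},\qquad
\mathcal R^2\le\frac{1}{\xi\hbar M}\int_{\lambda>0}\frac{|f(\sqrt\lambda)|^2}{\sqrt\lambda}\,\mu(d\lambda).
\end{equation}
The first bound contains neither the pump power nor any atomic parameter. The condensate can only move a fixed amount of sensitivity between frequencies.

One undamped mode suffices to move all of it to a chosen frequency $\omega_*\ne\omega_m$. Take $h_c=\Gamma_c/(z_c-z)$, with $z_*=\omega_*^2$ strictly between $z_m$ and $z_c$. Choose the atom number so that $\Gamma_c=\Gamma(z_c-z_*)/(z_*-z_m)$. For $\gamma_m\to0$,
\begin{equation}
S=\frac{\hbar M}{2}\left[\frac{\alpha D^2}{\Gamma}
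+\sigma\Gamma\,\frac{(z_c-z_m)^2(z-z_*)^2}{(z_*-z_m)^2(z_c-z)^2}\right].
\end{equation}
We put $z=z_*+t/\Gamma$ in Eq.~(\ref{snr}). As $\Gamma\to\infty$ the integrand tends to a Lorentzian in $t$, and Fatou's lemma gives
\begin{equation}\label{weight}
\liminf_{\Gamma\to\infty}\mathcal R^2\ \ge\ w\,\frac{|f(\omega_*)|^2}{\xi\hbar M\omega_*},\qquad w=\frac{z_c-z_*}{z_c-z_m}.
\end{equation}
For $\omega_*>\omega_m$, the weight $w$ increases to $1$ with growing repulsion, $z_c\to+\infty$. For $\omega_*<\omega_m$, it increases to $1$ with growing attraction, $z_c\to-\infty$. Together with Eq.~(\ref{sum}), this proves our first result. \emph{For every waveform, the supremum over positive responses, pump power, feedback, readout and mirror quality factor is}
\begin{equation}\label{main}
\boxed{\ \sup\mathcal R^2=\frac{1}{\xi\hbar M}\,\sup_{\omega>0}\frac{|f(\omega)|^2}{\omega}\ }.
\end{equation}
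Consider a signal of small bandwidth $1/\tau$ around $\omega_*$. Equation~(\ref{main}) exceeds what the floor $\xi S_{SQL}$ allows by a factor of order $\tau|\omega_*^2-\omega_m^2|/\omega_*$, which grows without bound with $\tau$. The weight $w$ expresses exactly how the two-body interaction raises the off-resonant SNR.

Below the mirror resonance the optimum used an unstable condensate. We now show that this is unavoidable. Let $h_c$ be stable, and let $\zeta=z_s+iy=|\zeta|e^{i\theta}$ with $z_s,y>0$. Each $1/(\lambda-\zeta)$ with $\lambda\ge0$ has its argument in $(0,\pi-\theta]$, and so does $ib$. Therefore $\im[e^{-i\theta}/(h_c+ib)]\le0$, and Eq.~(\ref{F}) gives $\im[e^{-i\theta}/F(\zeta)]\le-z_m\sin\theta$. Consequently
\begin{equation}
\int\frac{y^2\,\mu(d\lambda)}{(\lambda-z_s)^2+y^2}=y\im F(\zeta)\le\frac{|\zeta|}{z_m}.
\end{equation}
Suppose that $f(\omega)$ vanishes outside $|\omega^2-z_s|\le B$. Choosing $y^2=Bz_s$, we find
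\begin{equation}
\mathcal R^2\le\left(1+\frac{B}{z_s}\right)^{3/2}\frac{z_s}{z_m}\,\frac{1}{\xi\hbar M}\sup_{\omega>0}\frac{|f(\omega)|^2}{\omega}.
\end{equation}
For narrow bands below resonance, a stable condensate thus loses the factor $z_s/z_m$. Equation~(\ref{weight}) with $z_c\to0$ shows that it need lose no more.

We turn to impulses, the test signal of Ref.~\cite{source}. Let $h_c$ again be stable, and let $\re\zeta\le0<\im\zeta$. Both $z_m-\zeta$ and $\Gamma/(h_c+ib)$ then lie in the closed fourth quadrant, so $|F(\zeta)|\le1/|z_m-\zeta|$. In particular $\mu([-y,y])\le2y\im F(iy)\le2y/z_m$, and hence $|\lambda|^{-1/2}$ is $\mu$-integrable. For $\pi/2\le\theta<\pi$,
\begin{equation}
\im\left[e^{i\theta/2}\int_0^\infty\frac{t^{-1/2}\,dt}{\lambda-te^{i\theta}}\right]
=\begin{cases}\pi/\sqrt\lambda,&\lambda>0,\\ 0,&\lambda<0.\end{cases}
\end{equation}
Integrating against $\mu$ and using Fubini's theorem, we get
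\begin{equation}
\pi\int_{\lambda>0}\frac{\mu(d\lambda)}{\sqrt\lambda}\le\int_0^\infty\frac{t^{-1/2}\,dt}{|z_m-te^{i\theta}|}
\ \longrightarrow\ \frac{\pi}{\omega_m}\qquad(\theta\to\pi).
\end{equation}
By Eq.~(\ref{sum}), \emph{every stable condensate obeys}
\begin{equation}\label{imp1}
\Delta p^2\ge\xi\hbar M\omega_m .
\end{equation}
The empty cavity already attains this value when $\gamma_m\to0$ and then $\Gamma\to0$. The off-resonant gain found in Ref.~\cite{source} therefore cannot give an impulse resolution better than that of the optimized mirror alone.

For unstable condensates, thermal noise sets the limit. For any real $t$ we have $1/S\le(1-t)^2/S_0+t^2/S_{add}$. We choose $t=\min(1,\sqrt{\omega/\Omega})$ and use Eq.~(\ref{sum}), which gives
$\Delta p^{-2}\le\Omega/(6\pi S_0)+1/(\xi\hbar M\Omega)$. Minimizing over $\Omega$, we find that \emph{every positive response obeys}
\begin{equation}\label{imp2}
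\Delta p^2\ge\left(\tfrac{3\pi}{2}\,\xi\hbar MS_0\right)^{1/2}.
\end{equation}
This bound does not involve $\omega_m$. It therefore also holds after any static retuning of the mirror, including a free mass.

\section{Noise Power Spectrum with Flowing Condensates}

Above the Landau velocity we have $\omega_-<0$, and the second term of Eq.~(\ref{flow}) has negative weight. With $p=u^2-\omega_B^2>0$, the response is
\begin{equation}
h_c=-\frac{\Gamma_c\,(p+z)}{(\omega_+^2-z)(\omega_-^2-z)},\qquad
h_c(0)=-\frac{\Gamma_c}{p},\qquad h_c'(0)=-\frac{\Gamma_c(3p+4\omega_B^2)}{p^3}.
\end{equation}
Both its value and its slope oppose those of the mirror response $\Gamma/D$. One cloud cancels both at $z=0$ if its velocity and atom number satisfy
\begin{equation}\label{one}
p=\frac{z_m}{2}\left(3+\sqrt{9+16\omega_B^2/z_m}\right),\qquad \Gamma_c=\Gamma\,\frac{p}{z_m}.
\end{equation}
No relation between $\omega_B$ and $\omega_m$ is required. For $\gamma_m=0$ we then have
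\begin{equation}
Dh=\frac{\Gamma(1+p/z_m)\,z^2}{(\omega_+^2-z)(\omega_-^2-z)}=\Gamma K\omega^4\,[1+O(\omega^2)],\qquad K=\frac{1+p/z_m}{p^2}.
\end{equation}

Now let $\gamma_m\to0$ at fixed $T>0$, and choose $\Gamma=3\alpha\hbar Mz_m^2/S_0$. At frequencies $\omega\propto S_0^{1/4}$, the correction (\ref{damp}) tends to zero and $S_T/S_0\to1$. Hence
\begin{equation}
S=\left[\frac76S_0+\frac{3(\xi\hbar Mz_mK)^2}{2S_0}\,\omega^8\right][1+o(1)].
\end{equation}
We use Fatou's lemma and $\int_0^\infty dt/(1+t^8)=\pi/[8\sin(\pi/8)]$. Since $8\sin(\pi/8)(7/6)^{7/8}(3/2)^{1/8}<3.69$, we find that for small enough $S_0$ \emph{one flowing cloud achieves}
\begin{equation}\label{imp3}
\Delta p^2\le3.69\,(\xi\hbar Mz_mK)^{1/4}\,S_0^{3/4}.
\end{equation}
This lies below both (\ref{imp1}) and (\ref{imp2}) by an unbounded factor, at any detection efficiency and without squeezing. The flat minimum resembles that of negative optical inertia \cite{inertia}, but it needs no detuned pump. The constant $K$ decreases as $\omega_B$ grows, so here the two-body interaction does improve the resolution of an impulse.

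The Landau velocity is the exact threshold for this behavior. Take a cloud with any $p>0$, and put $g=\Gamma/D+h_c$. For large enough $\Gamma_c/\Gamma$, both $g(0)$ and $g'(0)$ are negative. Add a condensate at rest with response $\Gamma'/(z'-z)$, where $z'=g(0)/g'(0)>0$ and $\Gamma'=-z'g(0)>0$. The total response is again $O(\Gamma z^2)$, and the same argument gives $\Delta p^2=O(S_0^{3/4})$.

We next cancel the back-action over a whole band $0\le\omega\le\Omega$. We use $J$ separate undamped clouds with a common $\omega_B>0$, whose velocities and atom numbers are free. We take $\gamma_m=0$; Eq.~(\ref{damp}) bounds the effect of damping away from resonance. Define
\begin{equation}
\delta=\sup_{0\le\omega\le\Omega}\frac{|Dh|}{\Gamma},\qquad D_{max}=\max_{0\le\omega\le\Omega}|D| ,
\end{equation}
so that $\delta=1$ for the empty cavity. The two terms of Eq.~(\ref{Sadd}) have suprema $\hbar M\alpha D_{max}^2/2\Gamma$ and $\hbar M\sigma\Gamma\delta^2/2$ over the band. Therefore
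\begin{equation}\label{worst}
\tfrac12\,\xi\hbar MD_{max}\,\delta\ \le\ \inf_\Gamma\ \sup_{0\le\omega\le\Omega}S_{add}\ \le\ \xi\hbar MD_{max}\,\delta .
\end{equation}
Exact cancellation is impossible, because $h$ is rational and $-zh\to\Gamma+\sum\Gamma_c>0$ as $z\to\infty$. We ask for the infimum $\delta_J$ of $\delta$ over all arrangements of $J$ clouds.

For the construction, let $\psi_u(\omega)=\omega/(u^2-\omega^2)$, and define $\nabla\psi(\omega)=\psi(\omega+\omega_B)-\psi(\omega-\omega_B)$. Partial fractions give
\begin{equation}\label{diff}
\nabla\psi_u=\frac{u-\omega_B}{(u-\omega_B)^2-\omega^2}-\frac{u+\omega_B}{(u+\omega_B)^2-\omega^2}.
\end{equation}
By Eq.~(\ref{flow}), a cloud contributes $-(\Gamma_c/2\omega_B)\nabla\psi_u$ to $h$. For $u_l=\omega_m+(2l+1)\omega_B$ the terms (\ref{diff}) telescope, and we obtain
\begin{equation}\label{tele}
\frac{\Gamma}{D}=\frac{\Gamma}{\omega_m}\sum_{l=0}^\infty\nabla\psi_{u_l}.
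\end{equation}
An infinite ladder of equal clouds would thus cancel the mirror exactly. The negative mode of each cloud removes the positive mode left by the preceding one.

Choose $n\ge0$ such that $\Omega_n\equiv\omega_m+2n\omega_B>\Omega$. We use the first $n$ clouds of the ladder, each with $\Gamma_c=2\omega_B\Gamma/\omega_m$. The remainder of the sum (\ref{tele}) is $\nabla\Psi$, where
\begin{equation}
\Psi(\omega)=\omega\int\frac{\pi_n(dy)}{1-\omega^2y}.
\end{equation}
Here the measure $\pi_n$ has mass $\Gamma/(\omega_mu_l^2)$ at $y=u_l^{-2}$ for each $l\ge n$. Its total mass is
\begin{equation}
m_0\le\frac{\Gamma}{\omega_m}\sum_{l\ge n}\frac{1}{u_l^2-\omega_B^2}=\frac{\Gamma}{2\omega_B\omega_m\Omega_n}.
\end{equation}
The $\kappa$-point Gaussian quadrature rule for $\pi_n$ has nodes $y_j\in(0,u_n^{-2})$ and weights $m_j>0$, and it is exact for polynomials of degree less than $2\kappa$ \cite{akhiezer}. For each node we add a cloud with
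\begin{equation}\label{design}
qv_j=y_j^{-1/2},\qquad \Gamma_{c,j}=2\omega_Bm_j/y_j .
\end{equation}
The positivity of the weights is what allows them to be realized by atom numbers.

With these $J=n+\kappa$ clouds we have $h=\nabla E$, where, for $|\omega|<u_n$,
\begin{equation}
E(\omega)=\Psi(\omega)-\sum_{j=1}^\kappa\frac{m_j\,\omega}{1-\omega^2y_j}=\sum_{i\ge2\kappa}e_i\,\omega^{2i+1},\qquad
e_i=\int y^i\pi_n(dy)-\sum_jm_jy_j^i .
\end{equation}
Both terms of $e_i$ lie in $[0,m_0u_n^{-2i}]$, so $|e_i|\le m_0u_n^{-2i}$. Within the band we have $|\omega\pm\omega_B|\le\vartheta u_n$, where $\vartheta=(\Omega+\omega_B)/(\Omega_n+\omega_B)<1$. The mean value theorem gives $|h|\le2\omega_Bm_0\sum_{i\ge2\kappa}(2i+1)\vartheta^{2i}$. Summing the series,
\begin{equation}\label{upper}
\delta\le\frac{D_{max}}{\omega_m\Omega_n}\,\frac{(4\kappa+1)\,\vartheta^{4\kappa}}{(1-\vartheta^2)^2}.
\end{equation}
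For $\Omega<\omega_m$ we may take $n=0$. For wider bands, a stronger repulsion reduces the number $n$ of ladder clouds that are needed. For $n=0$ and $\omega_B\to0$, the velocities become $\omega_m/(q\,t_j)$, where the $t_j$ are the positive zeros of the Legendre polynomial of degree $2\kappa$. The case $\kappa=1$ gives $qv=\sqrt3\,\omega_m$, in agreement with Eq.~(\ref{one}).

We now show that no arrangement does substantially better. Take any $J$ clouds, and let $\nu_1,\dots,\nu_{2J}$ be their frequencies $|\omega_\pm|$. Then
\begin{equation}
Dh=\frac{P(z)}{\prod_i(\nu_i^2-z)},
\end{equation}
where $P$ is a polynomial of degree at most $2J$. Let $L=\max(\Omega,2\omega_m,8J\omega_B)$. We claim that some $R\in[L,2L]$ lies in none of the intervals $[|\omega_-|,\omega_+]$ and satisfies
\begin{equation}\label{good}
\prod_i\left(1+\frac{2L}{|\nu_i-R|}\right)\le e^{8J}.
\end{equation}
The intervals have total length at most $2J\omega_B\le L/4$. The logarithm of each factor in (\ref{good}) has a mean over $[L,2L]$ of at most $2\int_0^{1/2}\ln(1+2/t)\,dt<3$. By Markov's inequality, (\ref{good}) fails on a set of length less than $3L/4$. This proves the claim.

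The circle $|z|=R^2$ encloses the mirror pole, and for each cloud it encloses either both poles or neither. The two weights of a cloud add up to $\Gamma_c>0$. Hence $|\oint h\,dz|\ge2\pi\Gamma$, and $|h|\ge\Gamma/R^2$ at some point of the circle. Since $|D|\ge3R^2/4$ on the circle, we have $|Dh|\ge3\Gamma/4$ at that point.

On the other hand, $|P|\le\Gamma\delta\prod_i\max(\nu_i,L)^2$ for $0\le z\le\Omega^2$. By Bernstein's inequality \cite{lorentz}, a polynomial of degree $d$ bounded by $1$ on $[-1,1]$ is bounded by $|t+\sqrt{t^2-1}|^d\le(2|t|+1)^d$ at complex $t$, with the branch of larger modulus. Taking $t=2z/\Omega^2-1$, we see that the bound on $|P|$ grows by at most $(7R^2/\Omega^2)^{2J}$ between the band and the circle. On the circle we also have
\begin{equation}
\frac{\max(\nu_i,L)^2}{|\nu_i^2-z|}\le\frac{\max(\nu_i,L)}{|\nu_i-R|}\le1+\frac{2L}{|\nu_i-R|}.
\end{equation}
Combining these estimates with (\ref{good}) and $R\le2L$ gives
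\begin{equation}\label{lower}
\delta\ge\frac34\,e^{-8J}\left(\frac{\Omega^2}{28L^2}\right)^{2J}.
\end{equation}

Equation~(\ref{lower}) shows that $\ln(1/\delta_J)\le4J\ln J+O(J)$. In Eq.~(\ref{upper}) we take $n=\lceil J/\ln J\rceil$ and $\kappa=J-n$, so that $\ln(1/\vartheta)=\ln J-\ln\ln J+O(1)$. The two bounds then agree to leading order, which proves our second main result. \emph{For every band, mirror frequency and Bogoliubov frequency,}
\begin{equation}\label{rate}
\boxed{\ \delta_J=\exp[-(4+o(1))\,J\ln J]\ }\qquad(J\to\infty),
\end{equation}
\emph{and the design (\ref{design}) attains this rate.} By Eq.~(\ref{worst}), the largest added noise in the band falls at the same rate for every $0<\eta<1$.

We close this section with the relevant experimental scales. For $^{87}$Rb probed at $780$ nm, $\omega_r=2\pi\times15$ kHz. With weak interactions the Landau velocity of the probed mode is about $0.6$ cm/s. For $\omega_m=2\pi\times100$ kHz, Eq.~(\ref{one}) requires $v\approx6.8$ cm/s and $\Gamma_c\approx3\Gamma$. The parameters quoted in Ref.~\cite{source} give $U_0\approx2\pi\times3.7$ kHz, so $10^5$ atoms can balance mirror couplings up to $G\approx2\pi\times90$ kHz.

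The impulse results depend on $\Theta=S_0/(\xi\hbar M\omega_m^2)$. For coherent light with $\eta=1/2$, $T=0.1$ K and $\omega_m/\gamma_m=4\times10^7$, we have $\Theta\approx10^{-3}$. In units of $\hbar M\omega_m$, $\Delta p^2$ is then at least $1$ for any stable condensate and at least about $0.07$ for any positive response. The leading-order value for one flowing cloud is $3.0\,\Theta^{3/4}\approx0.017$.

The requirements are demanding. This example needs $\Gamma\approx6\times10^3\omega_m^2$, with $\Gamma_c/\Gamma$ held to a relative accuracy better than $\Theta/3$. Our constructions also neglect filter loss, spontaneous emission, atomic damping and the finite transit time, which will limit the useful number of clouds. A finite cavity bandwidth multiplies the mirror and atomic responses by the same factor, so it preserves the cancellation. The bounds of Sec.~IV, in contrast, rely on the broad resonant cavity.

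\section{Conclusions}

We have found the optimal force sensitivity of a resonantly driven broadband optomechanical cavity containing condensates. Below the Landau velocity, the two-body interaction redistributes a fixed amount of sensitivity, and Eq.~(\ref{main}) gives the exact optimum for every waveform. One atomic mode suffices to approach it, and feedback is needed only to stabilize an attractive condensate. Above the Landau velocity these limits no longer hold. One flowing cloud makes the squared impulse resolution scale as the $3/4$ power of the thermal noise, whereas no positive-mass system does better than the power $1/2$. Several clouds suppress the added quantum noise over any finite band at the optimal rate (\ref{rate}), at any detection efficiency and without squeezing, modulation or frequency matching of the Bogoliubov mode.

\end{document}
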